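# A short proof of the bi-Lipschitz extension theorem for arcs in spaces with controlled geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honeycutt, Vellis and Zimmerman proved that every bi-Lipschitz embedding of a subset of the line into a complete $Q$-regular space with a $p$-Poincaré inequality, $1<p\le Q-1$, extends to a bi-Lipschitz embedding of an interval. We give a short proof of this theorem in its full quantitative form. We fill the gaps of the subset one at a time, in any order, by Lipschitz curves that avoid each other. We then straighten each curve by minimizing length with respect to a weight that takes two values.

## 1. Introduction

Let $(X,d)$ be a metric space with a Borel measure $\mu$. Balls are open, curves are rectifiable, and $h_E$ denotes the $\mu$-average of a function $h$ over a set $E$. The space is *$Q$-regular* if
$$C_R^{-1}r^Q\le \mu(B(x,r))\le C_R\,r^Q\qquad(x\in X,\ 0<r<\operatorname{diam}X).$$
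A Borel function $g\ge0$ is an *upper gradient* of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for all $x,y$ and every curve $\gamma$ from $x$ to $y$. The space supports a *$p$-Poincaré inequality* if, for some $C_P,\lambda\ge1$,
$$\big(|u-u_{B(x,r)}|\big)_{B(x,r)}\le C_P\,r\,\big((g^p)_{B(x,\lambda r)}\big)^{1/p}$$
for all balls, all locally Lipschitz $u$ and all upper gradients $g$ of $u$. We call $p,Q,C_R,C_P,\lambda$ the *data*. A map $f$ on a subset of $\mathbb R$ is *$L$-bi-Lipschitz* if $L^{-1}|s-t|\le d(f(s),f(t))\le L|s-t|$.

**Theorem.** *Let $X$ be complete and $Q$-regular, and suppose it supports a $p$-Poincaré inequality with $1<p\le Q-1$. Let $A\subset\mathbb R$ be nonempty, and let $I$ be the smallest closed interval containing $A$. Then every $L$-bi-Lipschitz map $f:A\to X$ has an $L'$-bi-Lipschitz extension $F:I\to X$, where $L'$ depends only on $L$ and the data. Moreover:*

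*(a) If $X$ is geodesic and $A$ is closed, one can arrange that $\operatorname{diam}F([a,b])\le 2\,d(f(a),f(b))$ for every component $(a,b)$ of $I\setminus A$.*

*(b) If $X$ is unbounded, one can replace $I$ by $\mathbb R$.*

### Previous results

For $X=\mathbb R^n$, $n\ge3$, the extension theorem is due to David and Semmes [3, Proposition 17.1]. MacManus [11] proved its analogue in the plane, which lies outside the present hypotheses. The theorem above is due to Honeycutt, Vellis and Zimmerman [7, Theorems 1.2 and 6.1, §6.3], with the bound $75\max\{b-a,\,d(f(a),f(b))\}$ in (a).

Theirs is the only proof in this generality that I know of. It first reduces to $p<Q-1$ by the Keith–Zhong theorem [9]. It also uses the equality of modulus and capacity [8], a porosity theorem [1], and a quantitative form of a straightening lemma of Lytchak and Wenger [10]. The extension is then built in three stages:

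1. Reference points for the endpoints of all Whitney intervals are placed by induction over a finite colouring.
2. The middle thirds of the Whitney intervals are embedded by induction over a second colouring.
3. Consecutive pieces are joined by local surgery, and the result is checked by a case analysis.

### What is new

The contribution of this paper is the proof. It needs none of [1, 8, 9, 10], no colouring, and no surgery at junctions. The endpoint $p=Q-1$ is treated directly. The simplification comes from handling different gaps of $A$ separately from self-intersections within one gap.

* **Different gaps can be filled greedily** (§3). A curve can be chosen to avoid two sets at once, with its clearance from each depending only on the size of that set (§2). Clearance from $f(A)$ alone bounds the size of the union of all curves built so far. Hence the constants do not deteriorate, whatever the order of the gaps.
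* **Self-intersections can be removed afterwards, by one minimization per gap** (§4). Charge $1$ per unit length on the old curve and a large constant off it. A cheapest path is automatically bi-Lipschitz, and it stays close enough to the old curve to preserve the clearance.

Several ingredients are borrowed. The idea of using the Poincaré inequality to avoid low-dimensional sets, one scale at a time, is from [7, §3]. The test function in Lemma 1 is standard; see [5]. The weight in Lemma 2 is the classical logarithmic one from capacity theory. Obtaining good curves as weighted geodesics is in the spirit of Gehring and Osgood [4].

### A standard reduction

As in [7], we first make $X$ geodesic. A complete $Q$-regular space is proper, that is, its closed balls are compact. A complete space with a doubling measure and a Poincaré inequality is quasiconvex: any two points $x,y$ are joined by a curve of length at most $Cd(x,y)$, where $C$ depends only on the data ([2, Theorem 17.1]; see also [6, §8.3]). So the length metric of $X$ is geodesic and bi-Lipschitz equivalent to $d$. A bi-Lipschitz change of metric preserves regularity and the Poincaré inequality quantitatively [6, Lemma 8.3.18].

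**From now on $X$ is proper and geodesic.** No other result from the theory of Poincaré inequalities will be used.

## 2. Curves that avoid thin sets

The first lemma says that from any half of a ball one can cheaply reach half of a neighbouring ball.

**Lemma 1.** *There is $C_0\ge1$, depending only on the data, with the following property. Let $r=d(z,z')$ satisfy $0<2r<\operatorname{diam}X$. Let $B,B'$ be balls centred at $z,z'$ with radii in $[r/16,r/4]$. Let $g_1,g_2\ge0$ be bounded Borel functions with $\int_X g_i^p\,d\mu\le r^Q$.*

*Then for every Borel set $E\subset B$ with $\mu(E)\ge\frac12\mu(B)$, there is an open set $E'\subset B'$ with $\mu(E')\ge\frac12\mu(B')$, each point of which is joined to $E$ by a curve $\gamma$ with*
$$\int_\gamma(1+g_1+g_2)\,ds<C_0r .$$

*Proof.* Put $g=1+g_1+g_2$. Let $u(x)$ be the infimum of $\int_\gamma g\,ds$ over curves from $E$ to $x$. Then $u=0$ on $E$, and $g$ is an upper gradient of $u$. Since $g$ is bounded and $X$ is geodesic, $u$ is Lipschitz.

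Let $D=B(z,2r)$. By regularity, the average of $g^p$ over $B(z,2\lambda r)$ is bounded in terms of the data. The Poincaré inequality therefore gives $(|u-u_D|)_D\le Cr$. The subsets $E$ and $B'$ of $D$ have measure comparable to $\mu(D)$, so
$$u_{B'}=u_{B'}-u_E\le(|u-u_D|)_{B'}+(|u-u_D|)_E\le \tfrac12C_0r$$
for some $C_0\ge1$ depending only on the data. By Markov's inequality, $E'=B'\cap\{u<C_0r\}$ has measure at least $\frac12\mu(B')$. ∎

The next lemma makes it expensive to approach a one-dimensional set. It is the only place where the assumption $1<p\le Q-1$ is used.

**Lemma 2.** *For each $N\ge1$ there is $\varepsilon(N)\in(0,1)$, depending only on $N$ and the data, with the following property. Let $0<r<\operatorname{diam}X$. Suppose that, for every integer $j\ge1$, the set $Z\subset X$ can be covered by at most $N2^j$ balls of radius $2^{-j}r$.*

*Then there is a bounded Borel function $g\ge0$ with $\int_Xg^p\,d\mu\le r^Q$ such that $\int_\gamma g\,ds\ge C_0r$ for every curve $\gamma$ of length at least $r/2$ with $\operatorname{dist}(\gamma,Z)<\varepsilon(N)r$.*

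*Proof.* Let $U_j=\{x:\operatorname{dist}(x,Z)<2^{-j}r\}$ and $C=2^QC_R$. Since $p\le Q-1$,
$$\mu(U_j)\le N2^j\,C_R(2^{1-j}r)^Q\le CN2^{-jp}r^Q .$$
For an integer $n\ge1$ to be chosen, put $w=\max_{1\le j\le n}2^j\mathbf 1_{U_j}$. Then $\int_X w^p\,d\mu\le CNn\,r^Q$.

Suppose $\gamma$ has length at least $r/2$ and contains a point of $U_{n+1}$. From that point we can follow $\gamma$, in one of the two directions, for length $r/4$. For $1\le j\le n$, the portion between arclengths $2^{-j-2}r$ and $2^{-j-1}r$ lies in $U_j$, so it contributes at least $r/4$ to $\int_\gamma w\,ds$. Hence $\int_\gamma w\,ds\ge nr/4$.

Since $p>1$, we can choose $n$ with $n/4\ge C_0(CNn)^{1/p}$. Take $g=(CNn)^{-1/p}w$ and $\varepsilon(N)=2^{-n-1}$. ∎

Call $Y\subset X$ *$N$-thin at $x$* if, whenever $0<r\le R$, the set $Y\cap B(x,R)$ can be covered by at most $NR/r$ balls of radius $r$.

**Proposition 3.** *For each $N\ge1$ there is $c(N)>0$, depending only on $N$ and the data, with the following property. Let $\ell=d(x,y)>0$, and for $i=1,2$ let $Y_i$ be $N_i$-thin at both $x$ and $y$. Then there is a $C_0$-Lipschitz curve $\sigma:[0,\ell]\to X$ from $x$ to $y$, of diameter at most $\ell$, such that*
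$$\operatorname{dist}(\sigma(t),Y_i)\ge c(N_i)\min\{t,\ell-t\}\qquad(0\le t\le\ell,\ i=1,2).\tag{1}$$

It will be essential that the clearance from $Y_1$ does not depend on $N_2$, and that $C_0$ depends on neither $N_1$ nor $N_2$.

*Proof.* Put $H=C_0+2$ and $q=1-1/H$. Define $t_{-k}=q^k\ell/2$ and $t_k=\ell-q^k\ell/2$ for $k\ge0$. For $k\in\mathbb Z$ let $r_k=t_{k+1}-t_k$. Then $2r_k<\ell$, $\ \frac12\le r_{k+1}/r_k\le2$, and
$$(H-1)r_k\le\min\{t,\ell-t\}\le Hr_k\qquad(t_k\le t\le t_{k+1}).\tag{2}$$
Fix a geodesic from $x$ to $y$. Let $z_k$ be its point at distance $t_k$ from $x$, and let $B_k=B(z_k,r_k/8)$.

Put $\varepsilon_i=\varepsilon(2HN_i)$. A *$k$-link* is a curve from $B_k$ to $B_{k+1}$, of length less than $C_0r_k$, whose distance from $Y_i$ is at least $\varepsilon_ir_k$ for $i=1,2$. By (2), any curve of length less than $C_0r_k$ starting in $B_k$ lies in
$$B(z_k,(H-1)r_k)\subset B(z_0,\ell/2).\tag{3}$$

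*Claim. If a Borel set $E\subset B_k$ has at least half the measure of $B_k$, then $k$-links starting in $E$ reach every point of an open subset of $B_{k+1}$ having at least half the measure of $B_{k+1}$.*

Let $Z_i=Y_i\cap B(z_k,Hr_k)$. By (2), this set lies in the ball of radius $2Hr_k$ about $x$ or about $y$. So Lemma 2 applies to $Z_i$ with $r=r_k$ and $N=2HN_i$, and gives a function $g_i$. Apply Lemma 1 to $B_k$, $B_{k+1}$, $g_1$, $g_2$ and $E$. The resulting curves have length at least $r_k/2$ and less than $C_0r_k$, and they satisfy $\int_\gamma g_i\,ds<C_0r_k$. By Lemma 2, they stay at distance at least $\varepsilon_ir_k$ from $Z_i$. By (3), they stay at distance at least $r_k$ from $Y_i\setminus Z_i$. So they are $k$-links, which proves the claim.

Given $m\ge1$, start with $E=B_{-m}$ and apply the claim $2m$ times. Tracing back from a point reached in $B_m$ gives $k$-links for $-m\le k<m$, each ending where the next begins. Parametrize the $k$-link on $[t_k,t_{k+1}]$ with constant speed, and extend by constants to $[0,\ell]$.

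This gives a $C_0$-Lipschitz curve $\sigma_m$ in $B(z_0,\ell/2)$. By (2), it satisfies (1) on $[t_{-m},t_m]$ with $c(N)=\varepsilon(2HN)/H$. Its endpoints tend to $x$ and $y$ as $m\to\infty$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to the required curve $\sigma$. ∎

## 3. Filling the gaps

Since $X$ is complete, $f$ extends to the closure of $A$, so we may assume that $A$ is closed. After rescaling $\mathbb R$ and renaming $L^2$ as $L$, we may also assume
$$|a-b|\le d(f(a),f(b))\le L|a-b|\qquad(a,b\in A).\tag{4}$$
A *gap* is a component of $I\setminus A$. It is a bounded open interval with endpoints in $A$. Write
$$\delta(t)=\operatorname{dist}(t,A),\qquad K=C_0L.$$

Suppose $A\subset S\subset I$ and $G:S\to X$ is a $K$-Lipschitz extension of $f$. For $M\ge1$, call a point $s\in S$ *$M$-anchored* if
$$|s-a|\le M\,d(G(s),f(a))\qquad\text{for all }a\in A.$$
By (4), the points of $A$ are $1$-anchored.

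**Lemma 4.** *(i) If $s$ is $M$-anchored, then for all $t\in S$,*
$$|s-t|\le M\,d(G(s),G(t))+2KM\,\delta(t).$$
*(ii) If every point of $S$ is $M$-anchored, then $G(S)$ is $3KM$-thin at every point of $f(A)$.*

*Proof.* (i) Let $a\in A$ be nearest to $t$. Then
$$|s-t|\le M\,d(G(s),f(a))+\delta(t)\le M\,d(G(s),G(t))+(KM+1)\,\delta(t).$$

(ii) Let $a\in A$ and $0<r\le R$. If $G(s)\in B(f(a),R)$, then $s\in(a-MR,a+MR)$. This interval is covered by $\lceil 2KMR/r\rceil\le3KMR/r$ half-open intervals of length $r/K$. The part of $S$ in each of them is mapped into a ball of radius $r$. ∎

**Proposition 5.** *There are a $K$-Lipschitz extension $G:I\to X$ of $f$ and a constant $M\ge1$, depending only on $L$ and the data, such that*
$$|s-t|\le M\,d(G(s),G(t))\qquad\text{unless $s$ and $t$ lie in the same gap.}\tag{5}$$
*Also, $\operatorname{diam}G([a,b])\le d(f(a),f(b))$ for each gap $(a,b)$.*

*Proof.* Define, in this order,
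$$N_1=3K,\qquad M_1=1+\frac{2K}{c(N_1)},\qquad N_2=3KM_1,\qquad M=M_1\Big(1+\frac{2K}{c(N_2)}\Big).$$
List the gaps as $J_1,J_2,\dots$ in any order, and let $S_n=A\cup J_1\cup\dots\cup J_n$. We define $G$ on $S_n$ by induction, so that it is $K$-Lipschitz and every point of $S_n$ is $M_1$-anchored. On $S_0=A$ take $G=f$.

Suppose $G$ is defined on $S_{n-1}$, and let $J_n=(a,b)$. By Lemma 4(ii), $Y_1=f(A)$ is $N_1$-thin and $Y_2=G(S_{n-1})$ is $N_2$-thin, at both $f(a)$ and $f(b)$. Define $G$ on $[a,b]$ as the affine reparametrization of the curve from $f(a)$ to $f(b)$ given by Proposition 3. It has the stated diameter bound. By (4), it is $K$-Lipschitz and
$$\operatorname{dist}(G(t),Y_i)\ge c(N_i)\,\delta(t)\qquad(t\in J_n,\ i=1,2).\tag{6}$$
An endpoint of $J_n$ lies between any point of $J_n$ and any point of $S_{n-1}$. So $G$ is $K$-Lipschitz on $S_n$.

Let $t\in J_n$. Every $s\in A$ is $1$-anchored, so Lemma 4(i) and (6) with $i=1$ give
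$$|s-t|\le d(G(s),G(t))+2K\delta(t)\le M_1\,d(G(s),G(t)).$$
Thus $t$ is $M_1$-anchored, which completes the induction.

In the same way, for $t\in J_n$ and $s\in S_{n-1}$, Lemma 4(i) and (6) with $i=2$ give
$$|s-t|\le M_1\,d(G(s),G(t))+2KM_1\delta(t)\le M\,d(G(s),G(t)).$$
Since $I=\bigcup_nS_n$, this and (4) prove (5). ∎

## 4. Straightening: proof of the theorem

Take $G$ and $M$ from Proposition 5. By (5), every point of $I$ is $M$-anchored. Put
$$\Lambda=KM+4K^2M^2 .$$

**Definition of $F$.** Let $F=f$ on $A$. For a gap $(a,b)$, let $\Gamma=G([a,b])$ and define
$$\rho=1\ \text{ on }\Gamma,\qquad \rho=\Lambda\ \text{ on }X\setminus\Gamma .$$
Call $\int_\gamma\rho\,ds$ the *cost* of a curve $\gamma$. Let $F|_{[a,b]}$ be a curve of least cost from $f(a)$ to $f(b)$, parametrized with constant speed.

To see that such a curve exists, take a minimizing sequence $\gamma_n:[a,b]\to X$ with constant speeds $v_n$. The speeds are bounded because $\rho\ge1$. Along a subsequence, $v_n\to v$ and $\gamma_n$ converges uniformly to a $v$-Lipschitz curve $\gamma$. Since $\Gamma$ is closed, $\rho$ is lower semicontinuous. Fatou's lemma then gives
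$$\int_\gamma\rho\,ds\le v\int_a^b\rho(\gamma(t))\,dt\le\liminf_n\int_{\gamma_n}\rho\,ds .$$

**Step 1: $F$ is bi-Lipschitz on each closed gap.** The competitor $G|_{[a,b]}$ costs at most $K(b-a)$, and $d(f(a),f(b))\ge b-a$. So the speed of $F$ on $[a,b]$ lies between $1$ and $K$. Together with (4), this shows that $F$ is $K$-Lipschitz on all of $I$.

By minimality, no subcurve of $F|_{[a,b]}$ costs more than a geodesic with the same endpoints. Since $1\le\rho\le\Lambda$ and the speed is at least $1$,
$$|s-t|\le\Lambda\,d(F(s),F(t))\qquad(s,t\in[a,b]).\tag{7}$$

**Step 2: $F$ stays close to $\Gamma$.** We show that for every $t\in[a,b]$ there is $t'\in[a,b]$ with
$$d(F(t),G(t'))\le\frac{\delta(t')}{2M}.\tag{8}$$
This is clear if $F(t)\in\Gamma$. Otherwise $F(t)$ lies on a subcurve of $F|_{[a,b]}$ that meets $\Gamma$ exactly at its endpoints, say $G(s')$ and $G(t')$ with $s',t'\in[a,b]$. Let $h$ be the length of this subcurve, so that its cost is $\Lambda h$.

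Following $G$ from $s'$ to $t'$ instead would cost at most $K|s'-t'|$. Also $d(G(s'),G(t'))\le h$. Minimality and Lemma 4(i) therefore give
$$\Lambda h\le K|s'-t'|\le KMh+2K^2M\,\delta(t').$$
By the choice of $\Lambda$, this says that $h\le\delta(t')/(2M)$. Since $d(F(t),G(t'))\le h$, we obtain (8).

For $t\in A$ we take $t'=t$, so that (8) holds throughout $I$.

**Step 3: the remaining pairs.** Let $s<t$ be points of $I$ not in the same gap. Let $a$ and $b$ now denote the first and last points of $A\cap[s,t]$. Then $s'\le a\le b\le t'$, so $\delta(s')+\delta(t')\le t'-s'$. By (5) and (8),
$$d(F(s),F(t))\ge\frac{t'-s'}{M}-\frac{\delta(s')+\delta(t')}{2M}\ge\frac{t'-s'}{2M}.\tag{9}$$
Either $t=b$, or $t$ lies in a gap with left endpoint $b$. So (7) and (8) give
$$t-b\le\Lambda\,d(F(t),f(b))\le\Lambda\big(\delta(t')+K(t'-b)\big)\le\Lambda(K+1)(t'-b).$$
Likewise $a-s\le\Lambda(K+1)(a-s')$. Adding these two bounds and $b-a$, and then using (9), we obtain
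$$t-s\le\Lambda(K+1)(t'-s')\le2M\Lambda(K+1)\,d(F(s),F(t)).$$
With Step 1, this shows that $F$ is $2M\Lambda(K+1)$-bi-Lipschitz on $I$. The main assertion is proved.

**Proof of (a).** If $X$ is geodesic, the reduction in §1 does not change the metric. For a gap $(a,b)$, (8) and (4) show that every point of $F([a,b])$ lies within $(b-a)/4\le d(f(a),f(b))/4$ of $\Gamma$. Since $\operatorname{diam}\Gamma\le d(f(a),f(b))$, assertion (a) follows.

**Proof of (b).** Translate so that $0\in A$. For $n\ge1$ let $T=4Ln$. Since $X$ is connected and unbounded, it contains points at distances $T$ and $2T$ from $f(0)$. Extend $f|_{A\cap[-n,n]}$ by sending $T$ and $-T$ to these two points.

For every pair involving a new point, both the distance in $\mathbb R$ and the distance between the images lie in $[3T/4,3T]$. So the extended map is $\max\{L,4\}$-bi-Lipschitz. By the main assertion, it has an extension $F_n:[-T,T]\to X$ whose bi-Lipschitz constant depends only on $L$ and the data.

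Since $F_n(0)=f(0)$, the Arzelà–Ascoli theorem gives a subsequence that converges locally uniformly on $\mathbb R$. The limit extends $f$ and satisfies the same bi-Lipschitz bounds. ∎
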